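# Attaining the Reliability Function of the Gaussian Channel with Almost-Linear Average Decoding Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sparse superposition codes (SPARCs) achieve the capacity of the AWGN channel with efficient decoding. However, the error exponents proved for them, and for other efficiently decodable codes, fall well short of the optimal exponent that Shannon determined for rates between the critical rate and capacity.

We show that the optimal exponent can be attained with almost no average computation. At every rate below capacity, a block-diagonal SPARC with a Reed–Solomon outer code attains Shannon's random-coding exponent with expected decoding time $n^{1+o(1)}$, where $n$ is the code length. Above the critical rate, no code with any decoder has a larger exponent. The decoder has a fast stage and an algebraic stage of subexponential cost. The second stage is needed so rarely that it affects no fixed moment of the running time. We also show that any exponent below half the random-coding exponent is attainable in worst-case polynomial time. Near capacity, this doubles the Blokh–Zyablov exponent. Both results extend to discrete memoryless channels.

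## 1 Introduction

The additive white Gaussian noise (AWGN) channel maps a codeword $\mathbf x\in\mathbb R^n$ to $\mathbf y=\mathbf x+\mathbf w$, where $\mathbf w$ has i.i.d. $\mathcal N(0,\sigma^2)$ entries. Every codeword must satisfy $\|\mathbf x\|^2\le nP$. With $\mathsf{snr}=P/\sigma^2$, the capacity is $\mathcal C=\frac12\ln(1+\mathsf{snr})$ nats.

Let $W(y|x)$ be the channel density and $\varphi$ the $\mathcal N(0,P)$ density. In Gallager's form, Shannon's random-coding exponent is

$$E_r(R)=\max_{0\le\rho\le1,\ s\ge0}\{E_0(\rho,s)-\rho R\},\tag{1}$$

$$E_0(\rho,s)=-\ln\int\Big(\int\varphi(x)\,e^{s(x^2-P)}\,W(y|x)^{\frac1{1+\rho}}\,dx\Big)^{1+\rho}dy .$$

It is positive for $R<\mathcal C$, and maximum-likelihood decoding of a random code of rate $R$ has error probability at most $e^{-n(E_r(R)-o(1))}$. No code has a larger exponent when $R$ is at least the critical rate

$$R_{\rm cr}=\tfrac12\ln\Big(\tfrac12+\tfrac{\mathsf{snr}}4+\tfrac12\sqrt{1+\mathsf{snr}^2/4}\Big).$$

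In that range, $E_r$ is therefore the reliability function of the channel [1], [2, Sec. 7.4].

Joseph and Barron [3, 4] introduced SPARCs in pursuit of such performance with feasible computation. Rush, Hsieh and Venkataramanan [5] proved that spatially coupled SPARCs with approximate message passing (AMP) decoding have exponentially small error probability at every $R<\mathcal C$. Their bound on the exponent decreases factorially in the number of iterations, and this number grows as $R\to\mathcal C$. This raises the question of how much of $E_r(R)$ must be given up for efficient decoding.

We prove that nothing has to be given up when efficiency is measured by expected computation, the classical criterion for sequential decoding. The proof constructs two decoders for the same code:

1. A slow decoder that attains $E_r(R)$ in time $\exp(O(n/\ln^3n))$.
2. A fast decoder that declines to answer with probability $\exp(-\Omega(n/\ln^2n))$, and whose wrong answers have exponent at least $E_r(R)$.

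The slow decoder runs only when the fast one declines.

**Related work:** Forney's concatenated codes [6] have a positive exponent with polynomial-time decoding. Multilevel concatenation improves this to the Blokh–Zyablov exponent [7], which can be approached in linear time [8]. As $R\to\mathcal C$, the ratios of these two exponents to $E_r(R)$ tend to $0$ and $1/4$. Thommesen [9] showed that concatenated codes attain the random-coding exponent under maximum-likelihood decoding, and our analysis of competing codewords is in the same spirit. Large-kernel polar codes approach capacity quickly, but the error bounds proved for them are subexponential [10].

Sequential decoding of a terminated tree code gives the exponent $R_0-R$ with small mean computation, where $R_0$ is the cutoff rate [2, Sec. 6.9]. This equals $E_r(R)$ only for $R\le R_{\rm cr}$, and the mean computation of sequential decoding diverges above $R_0$ [11]. To our knowledge, no published scheme attains $E_r(R)$ on $(R_{\rm cr},\mathcal C)$ in polynomial expected time.

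Our slow decoder rests on the *hidden-derivative* interpolation method of Brakensiek, Chen, Putterman, Zhang and Zheng [12]; see also [13] and the exposition [14]. The reverse Taylor constraint and the weighting of derivative variables in Section 6 come from that work. Jeronimo [13] and Wu and Yang [15, App. C] apply the method to list recovery. We prove a soft-decision version with the sharp constant needed for channel coding. Choosing multiplicities from channel reliabilities is due to Koetter and Vardy [16], and we solve the resulting differential equation as Kopparty does [17].

The worst-case result adapts the Roth–Ruckenstein recursion [18] and the pseudorandom pruning of Guruswami and Xing [19]. Backing a fast algorithm with a rarely used slow one is a standard device in average-case complexity [20].

### 1.1 Structure of the paper and main contributions

Sections 2 and 3 describe the code and the decoder. Section 4 states the main results:

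- Theorem 1 gives the exponent $E_r(R)$ with expected decoding time $n^{1+o(1)}$.
- Theorem 2 gives the exponent $\frac12E_r(R)-\epsilon$ in worst-case polynomial time.

Section 5 proves Theorem 1 from two probabilistic lemmas and a list-decoding proposition. The proposition is proved in Section 6 and the lemmas in the Appendix. Section 7 proves Theorem 2.

**Notation:** Throughout, $R\in(0,\mathcal C)$ is fixed, $(\rho,s)$ is a maximizer in (1), and $E_0=E_0(\rho,s)$. Since $E_0(0,s)\le0$ by Jensen's inequality, we have $\rho>0$. The positive constants $K,c$, and those implicit in $O(\cdot)$, depend only on $(P,\sigma^2,R)$. We write $[N]=\{1,\dots,N\}$ and $d_H$ for Hamming distance. An *operation* is a finite-field operation or an elementary real operation, including $\exp$ and $\ln$.

## 2 Code construction

**Inner code.** Let $\mathbf A_0$ be a $b\times M$ matrix with independent columns $\mathbf a_0,\dots,\mathbf a_{M-1}$. Each column is drawn from $\mathcal N(\mathbf 0,P\mathbf I_b)$ conditioned on

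$$bP-1\le\|\mathbf a\|^2\le bP.\tag{2}$$

The design matrix $\mathbf A$ is block-diagonal, with $NJ$ copies of $\mathbf A_0$. A codeword is $\mathbf A\boldsymbol\beta$, where $\boldsymbol\beta$ has $NJ$ sections of length $M$, each containing a single $1$ and zeros elsewhere. We take $NJb\le n$ and pad the codeword with zeros. By (2), every codeword meets the power constraint.

**Outer code.** Let $q$ be a prime with $M^J/2<q\le M^J$, and let $\alpha_1,\dots,\alpha_N\in\mathbb F_q$ be distinct. Draw multipliers $\lambda_i\in\mathbb F_q\setminus\{0\}$ and offsets $\mu_i\in\mathbb F_q$ independently and uniformly. A message is a polynomial $f\in\mathbb F_q[X]$ of degree at most $k<N$. Its *outer word* $\mathbf u$ is given by

$$u_i=\lambda_if(\alpha_i)+\mu_i,\qquad i\in[N].\tag{3}$$

Identify $\mathbb F_q$ with $\{0,\dots,q-1\}$. The $J$ base-$M$ digits of $u_i$ specify the non-zero positions in the $i$th group of $J$ sections. The rate is $(k+1)\ln q/n$. We measure the outer redundancy by

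$$\theta=(N-k)\ln q.\tag{4}$$

The band of this design has width one. In contrast to [5], all interaction between sections comes from the outer code, whose redundancy is a constant fraction of its length.

## 3 The two-stage decoder

For a section output $\mathbf y\in\mathbb R^b$, define

$$\eta_j(\mathbf y)=\frac{W(\mathbf y|\mathbf a_j)^{1/(1+\rho)}}{\sum_{j'}W(\mathbf y|\mathbf a_{j'})^{1/(1+\rho)}},\qquad 0\le j<M .$$

This is the posterior of the section index when the noise variance is inflated to $(1+\rho)\sigma^2$. Let $\mathbf y_{i,1},\dots,\mathbf y_{i,J}$ be the outputs in group $i$. For a symbol $v\in\mathbb F_q$ with digits $j_1,\dots,j_J$, and a word $\mathbf v\in\mathbb F_q^N$, set

$$\pi_i(v)=\prod_{l=1}^J\eta_{j_l}(\mathbf y_{i,l}),\qquad h(\mathbf v)=\sum_{i=1}^N\ln\frac1{\pi_i(v_i)} .$$

Then $\sum_v\pi_i(v)\le1$. We call $h(\mathbf v)$ the *cost* of $\mathbf v$.

The decoder has integer parameters $1\le t<(N-k)/2$ and $\Lambda\ge2$. Put

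$$B=\lceil\Lambda(\ln\Lambda+3)\rceil,\qquad \tau=(N-k)\ln\Lambda-6N.\tag{5}$$

**Stage 1.** Decode each section to its nearest column and assemble the digits into $\hat{\mathbf u}\in\mathbb F_q^N$, replacing any value $\ge q$ by $0$. Run a bounded-distance Reed–Solomon decoder. If an outer word lies within distance $t$ of $\hat{\mathbf u}$, output its message and stop.

**Stage 2.** List all outer words of cost at most $\tau$, and output the message of one with least cost. Declare an error if the list is empty.

Stage 2 applies the following result to the weights $v\mapsto\pi_i(\lambda_iv+\mu_i)$.

**Proposition 3.1.** *Let $q$ be prime, let $k<N\le q$, and let $B,\tau$ be as in (5), with $B<q/2$. Suppose that $\pi_1,\dots,\pi_N$ are non-negative functions on $\mathbb F_q$, each with sum at most $1$. Then all polynomials $f$ of degree at most $k$ satisfying*

$$\sum_{i=1}^N\ln\frac1{\pi_i(f(\alpha_i))}\le\tau\tag{6}$$

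*can be listed in $q^{O(B)}$ operations.*

### 3.1 Interpretation of the decoder

We will take the inner rate $(\ln M)/b$ just below $E_0/\rho$. Almost all sections are then decoded correctly, so Stage 1 nearly always succeeds. At the same inner rate, the cost of the transmitted word exceeds $\tau$ with probability at most about $e^{-\rho\tau}$, and

$$\rho\theta\approx n(E_0-\rho R)=nE_r(R).$$

Since $\tau\approx\theta\ln\Lambda/\ln q$, the decoder attains the fraction $\ln\Lambda/\ln q$ of the exponent. Choosing $\Lambda$ smaller than $q$ by a polylogarithmic factor makes this fraction tend to one and keeps Stage 2 subexponential.

## 4 Main results

Let $P_e$ be the probability of codeword error and $T$ the number of operations used by the decoder. For a given code, both refer to a uniformly random message and the channel noise.

**Theorem 1.** *Fix $0<R<\mathcal C$. There are constants $K,c>0$ such that the following holds for all large $n$ and every integer $1\le J\le c\ln n/\ln\ln n$. With the parameters of Section 4.1, the code has rate at least $R$ and can be encoded in $O(n\ln^2n)$ operations. With probability at least $1-K/\ln n$ over the draw of the code:*

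*(a) The error probability satisfies*

$$P_e\le\exp\Big\{-n\Big(E_r(R)-\frac{KJ\ln\ln n}{\ln n}\Big)\Big\}.$$

*(b) The running time is always at most $\exp(Kn/\ln^3n)$, and*

$$\Pr\big(T>Kn^{1+1/J}\big)\le\exp(-cn/\ln^2n).$$

*Consequently $(\mathbb E\,T^a)^{1/a}=O(n^{1+1/J})$ for every fixed $a\ge1$. In particular, $J=\lfloor\sqrt{\ln n}\rfloor$ gives*

$$P_e\le e^{-n(E_r(R)-o(1))}\qquad\text{and}\qquad\mathbb E\,T\le n^{1+o(1)} .$$

The next result bounds the running time for every channel output.

**Theorem 2.** *Fix $0<R<\mathcal C$ and $\epsilon>0$. For infinitely many $n$, there is a code of length $n$ and rate at least $R$ that meets the power constraint and satisfies*

$$P_e\le\exp\big\{-n\big(\tfrac12E_r(R)-\epsilon\big)\big\}.$$

*Its description length, encoding time and worst-case decoding time are polynomial in $n$.*

**Remark 4.1.** Both theorems hold on every discrete memoryless channel, with Gallager's random-coding exponent. The channel enters the proofs only through Lemma 5.1. That lemma holds, without the factor $Kb$, when the entries of $\mathbf A_0$ are i.i.d. from the optimizing input distribution.

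**Remark 4.2.** Theorem 1 does not give worst-case polynomial time, and we do not know whether the full exponent is attainable at every rate under that requirement. Neither theorem reaches the expurgated exponent at low rates. The constructions are probabilistic, and we make no claim about practical code lengths.

### 4.1 Choosing the code parameters

For Theorem 1, let $M=\lceil n^{1/J}\rceil$, and let $q$ be a prime in $(M^J/2,M^J]$, which exists by Bertrand's postulate. Set

$$b=\Big\lceil\frac{\rho\ln M+5\ln\ln n}{E_0}\Big\rceil,\quad N=\Big\lfloor\frac n{Jb}\Big\rfloor,\quad k=\Big\lfloor\frac{nR}{\ln q}\Big\rfloor,\quad t=\Big\lceil\frac N{\ln n}\Big\rceil,\quad\Lambda=\Big\lceil\frac n{\ln^5n}\Big\rceil.\tag{7}$$

### 4.2 Tradeoffs in choosing the parameters

Increasing $J$ speeds up Stage 1 but slows the convergence to $E_r(R)$. If $J$ is a small constant times $\ln n/\ln\ln n$, the exponent is $E_r(R)-\epsilon$ and the expected time is $n$ times a power of $\ln n$.

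Decreasing $\Lambda$ improves the worst case. For fixed $\delta\in(0,1)$, the proof of Theorem 1 with $\Lambda=\lceil n^\delta\rceil$ gives exponent $\delta E_r(R)$ in time $\exp(O(n^\delta\ln^2n))$.

Theorem 2 keeps $q$ and $\Lambda$ constant by evaluating the outer code on a curve of genus $g$. Differentiation then increases degrees by $O(g)$, which restricts our argument to $\Lambda=O(N/g)$. Asymptotically $N/g\le\sqrt q-1$ by the Drinfeld–Vlăduţ bound [22]. This is the source of the factor $1/2$.

## 5 Proof of Theorem 1

### 5.1 Two probabilistic lemmas

The inner code is controlled by Gallager's bound on its error probability,

$$\gamma=\frac1M\sum_j\int W(\mathbf y|\mathbf a_j)^{\frac1{1+\rho}}\Big(\sum_{j'\ne j}W(\mathbf y|\mathbf a_{j'})^{\frac1{1+\rho}}\Big)^\rho d\mathbf y .$$

**Lemma 5.1.** *(a) For large $b$, we have $\mathbb E\gamma\le KbM^\rho e^{-bE_0}$.*

*(b) Fix $\mathbf A_0$, let $j$ be uniform, and let $\mathbf y$ be the output when $\mathbf a_j$ is sent. Then nearest-column decoding errs with probability at most $\gamma$, and $\mathbb E\,\eta_j(\mathbf y)^{-\rho}\le1+\gamma$.*

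The next lemma applies to any linear outer code over any $\mathbb F_q$, scrambled as in (3), with the following property:

$$\text{at most }q^{k+1-z}\text{ non-zero codewords vanish on any given set of }z\text{ coordinates.}\tag{8}$$

The Reed–Solomon code has this property. A *competitor* is an outer word other than the transmitted word $\mathbf u$.

**Lemma 5.2.** *Fix the message and a matrix $\mathbf A_0$ with $J\gamma\le1$. Over the multipliers, offsets and noise:*

*(a) $\Pr(h(\mathbf u)>\tau)\le6^Ne^{-\rho\tau}$.*

*(b) $\Pr(\text{some competitor has cost at most }h(\mathbf u))\le q\,12^Ne^{-\rho\theta}$.*

*(c) $\Pr(\text{some competitor is within distance }t\text{ of }\hat{\mathbf u})\le q^{t+1}4^Ne^{-\theta}$.*

*(d) $\Pr(d_H(\hat{\mathbf u},\mathbf u)\ge t)\le(2eJ\gamma N/t)^t$.*

### 5.2 Proof of the theorem

Let $\epsilon_n=J\ln\ln n/\ln n\le c$, and take $c\le1/2$. Then $n^{1/J}\ge\ln^2n$. For large $n$ this gives $n\le M^J\le2n$ and $n/2<q\le2n$. From (7),

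$$Jb=\frac{\rho\ln n}{E_0}\,(1+O(\epsilon_n)),\qquad N=\Theta(n/\ln n),\qquad N\ln q\ge\frac{nE_0}\rho-O(n\epsilon_n).$$

Since $k\ln q\le nR$ and $\ln\Lambda/\ln q=1-O(\ln\ln n/\ln n)$, we obtain

$$\rho\theta\ge\rho\tau\ge nE_r(R)-O(n\epsilon_n).\tag{9}$$

For small enough $c$, it follows that $N-k=\Theta(N)$, so $t<(N-k)/2$. Also $N\le q$ and $B=O(n/\ln^4n)<q/2$. Thus the decoder is well defined and Proposition 3.1 applies. The rate is at least $R$ because $(k+1)\ln q\ge nR$.

Lemma 5.1(a) gives $\mathbb E\gamma=O(\ln^{-4}n)$. Hence $\gamma\le\ln^{-3}n$ with probability $1-O(1/\ln n)$. Fix such an $\mathbf A_0$.

A decoding error implies one of the events in Lemma 5.2(a)–(c). Their prefactors are $e^{O(N)}$, so by (9) their total probability is at most $\exp\{-nE_r(R)+O(n\epsilon_n)\}$.

Stage 2 runs only on the event in Lemma 5.2(d). Since $2eJ\gamma N/t\le2e/\ln n\le1/e$, this event has probability at most $e^{-t}=\exp(-\Omega(n/\ln^2n))$.

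Average these two bounds over messages. By Markov's inequality, both hold up to a factor $n$ for all but a fraction $2/n$ of the choices of multipliers and offsets. This proves (a).

Nearest-column decoding takes $O(NJbM)=O(nM)$ operations. Reed–Solomon encoding and bounded-distance decoding take $O(N\ln^2N\ln\ln N)$ field operations [21], which is $O(n\ln^2n)$. Stage 1 therefore takes $O(n^{1+1/J})$ operations. Stage 2 takes $q^{O(B)}=\exp(O(n/\ln^3n))$ operations. This proves (b). Finally,

$$\mathbb E\,T^a\le(Kn^{1+1/J})^a+\exp\Big(\frac{aKn}{\ln^3n}-\frac{cn}{\ln^2n}\Big),$$

and the last term tends to zero. ∎

## 6 Proof of Proposition 3.1

The $j$th Hasse derivative of a polynomial or power series is defined by $(Z^l)^{[j]}=\binom ljZ^{l-j}$. For a polynomial $Q(Y_0,\dots,Y_B)$ with coefficients in $\mathbb F_q[X]$, write

$$Q[f]=Q(f,f^{[1]},\dots,f^{[B]}).$$

We construct a non-zero $Q$ such that $Q[f]=0$ whenever (6) holds, and then solve this equation.

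### 6.1 Counting monomials

Give the monomial $Y_0^{e_0}\cdots Y_B^{e_B}$ the *weight* $\sum_jje_j$. Let $S(w)$ be the number of monomials in $Y_1,\dots,Y_B$ of weight at most $w$, with $S(w)=0$ for $w<0$. For $w\ge0$ we have $S(w)\le(w+1)^B$, so some integer $\nu\ge0$ maximizes $S(\nu)e^{-\nu/\Lambda}$. Then

$$S(\nu+l)\le e^{l/\Lambda}S(\nu)\qquad\text{for every }l\in\mathbb Z.\tag{10}$$

Let $\mathcal M$ be the set of monomials in $Y_0,\dots,Y_B$ of weight at most $\nu$ and total degree at most $B$.

**Lemma 6.1.** $|\mathcal M|\ge\Lambda S(\nu)$.

*Proof.* Choose $(e_1,\dots,e_B)$ uniformly among the $S(\nu)$ exponent vectors of weight at most $\nu$. By (10),

$$\Pr(e_j\ge a)=\frac{S(\nu-aj)}{S(\nu)}\le e^{-aj/\Lambda}.$$

Summing over $a\ge1$ and over $j$ gives

$$\mathbb E\sum_{j=1}^Be_j\le\sum_{j\ge1}\frac1{e^{j/\Lambda}-1}\le\Lambda+\int_1^\infty\frac{dz}{e^{z/\Lambda}-1}\le\Lambda+\Lambda\ln(1+\Lambda)\le B-\Lambda .$$

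Each vector can be completed by at least $B-\sum_{j\ge1}e_j$ values of $e_0$. Averaging proves the lemma. ∎

### 6.2 Interpolation

Assign to the value $v$ at position $i$ the multiplicity

$$m_i(v)=\big\lfloor\Lambda\ln(1+\Lambda\pi_i(v))\big\rfloor\le B .$$

Let $\mathcal V$ be the space of polynomials in $X$ of degree at most $N\Lambda$.

**Lemma 6.2.** *There is a non-zero $Q$, with monomials in $\mathcal M$ and coefficients in $\mathcal V$, such that for every polynomial $f$ and every $i$, $Q[f]$ vanishes at $\alpha_i$ to order at least $m_i(f(\alpha_i))$.*

*Proof.* At position $i$, expand the coefficients of $Q$ in the local variable $Z=X-\alpha_i$. For each $v\in\mathbb F_q$, impose

$$Q\Big(v-\sum_{j=1}^B(-Z)^jY_j,\ Y_1,\dots,Y_B\Big)\equiv0\pmod{Z^{m_i(v)}}\tag{11}$$

as an identity in the indeterminates $Y_1,\dots,Y_B$.

Each factor $Y_j$ introduced through the first argument carries a factor $Z^j$. The coefficient of $Z^l$ in (11) therefore contains only monomials of weight at most $\nu+l$. By (10), the number of homogeneous linear conditions in (11) is at most

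$$\sum_{l=0}^{m_i(v)-1}S(\nu+l)\le S(\nu)\,\frac{e^{m_i(v)/\Lambda}-1}{e^{1/\Lambda}-1}\le\Lambda^2S(\nu)\,\pi_i(v).$$

In total there are at most $N\Lambda^2S(\nu)$ conditions. Since $\dim\mathcal V>N\Lambda$, Lemma 6.1 shows that there are more unknowns than conditions. Hence a non-zero solution $Q$ exists.

Every power series $\phi$ satisfies

$$\phi(0)=\sum_{j\ge0}(-Z)^j\phi^{[j]}(Z),$$

as the binomial theorem shows for $\phi=Z^l$. For the local expansion of $f$, with $v=f(\alpha_i)$, this gives

$$f\equiv v-\sum_{j=1}^B(-Z)^jf^{[j]}\pmod{Z^{B+1}}.$$

Substituting $Y_j=f^{[j]}$ into (11) completes the proof. ∎

Now suppose that $f$ satisfies (6). Since $m_i(v)\ge\Lambda\ln(\Lambda\pi_i(v))-1$,

$$\sum_im_i(f(\alpha_i))\ge\Lambda(N\ln\Lambda-\tau)-N=k\Lambda\ln\Lambda+6N\Lambda-N>2N\Lambda+kB.\tag{12}$$

The last step uses $B\le\Lambda\ln\Lambda+3\Lambda+1$, $k<N$ and $\Lambda\ge2$. On the other hand, $\deg Q[f]\le N\Lambda+kB$. Therefore $Q[f]=0$.

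To compute $Q$, note that $e^{\nu/\Lambda}\le S(\nu)\le(\nu+1)^B$ implies $\nu\le(\Lambda B)^2$. Thus $\nu$ can be found by dynamic programming. There are at most $4^B$ monomials of total degree at most $B$, and the substitution in (11) does not increase total degree in the $Y_j$. The linear system can therefore be formed and solved in $q^{O(B)}$ operations.

### 6.3 Solving the differential equation

Let $\deg f\le k$ and $Q[f]=0$. Consider the partial derivatives of $Q$ of all orders in the $Y_j$, including $Q$ itself. Among those that are non-zero and vanish at $f$, choose $Q'$ of least total degree in the $Y_j$.

The polynomial $Q'$ involves at least one $Y_j$. Let $d$ be the largest such index, and put $Q''=\partial Q'/\partial Y_d$. Since the characteristic exceeds $B$, we have $Q''\ne0$. By minimality, $Q''[f]\ne0$. Its degree is at most $N\Lambda+kB<q^2$, so it is non-zero at some $\zeta\in\mathbb F_{q^2}$.

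Write $f=\sum_lc_l(X-\zeta)^l$. For $d<l\le k$, the coefficient of $(X-\zeta)^{l-d}$ in $Q'[f]$ is

$$Q''[f](\zeta)\binom ld\,c_l+(\text{a polynomial in }c_0,\dots,c_{l-1}).$$

The factor $Q''[f](\zeta)$ is determined by $Q',\zeta,c_0,\dots,c_d$, and $\binom ld\ne0$ because $l<q$. Hence the tuple $(Q',\zeta,c_0,\dots,c_d)$ determines $f$ recursively.

There are at most $4^Bq^{2B+4}$ such tuples. We try all of them and retain the resulting polynomials that lie in $\mathbb F_q[X]$, have degree at most $k$, and satisfy (6). ∎

## 7 Proof of Theorem 2

### 7.1 Interpolation on a curve

Let $p$ be a large fixed prime. Put $q=p^2$ and $\Lambda=\lfloor p/\ln^3p\rfloor$, and define $B$ by (5). Then $B\sim p/\ln^2p$, so for large $p$,

$$3B<p,\qquad B+3\le p,\qquad 9B^2\le(p-7)\Lambda.\tag{13}$$

There is a sequence of function fields over $\mathbb F_{p^2}$ whose genus $g$ tends to infinity and whose number of rational places is $(p-1-o(1))g$ [22, Ch. 7]. Take one with at least $(p-2)g$ rational places, and single out one of them, $P_\infty$. As usual, $\mathcal L(G)$ denotes the Riemann–Roch space of a divisor $G$.

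Every integer at least $2g$ is a pole number at $P_\infty$. Hence there is a function $x$ whose only pole is $P_\infty$, of order $2g$ or $2g+1$ and prime to $p$. The zero divisor $\mathcal D$ of $dx$ then has degree at most $4g$.

Set $N=(p-7)g$. Choose distinct rational places $P_0,P_1,\dots,P_N$ other than $P_\infty$ and outside the support of $\mathcal D$. At each $P_i$, the function $Z=x-x(P_i)$ is a local parameter.

The outer code evaluates $f\in\mathcal L(kP_\infty)$ at $P_1,\dots,P_N$, where $k<N$. It satisfies (8), because $\dim\mathcal L(G)\le\max\{0,\deg G+1\}$.

For $j\le B$, define $f^{[j]}=\frac1{j!}(d/dx)^jf$. Its expansion at $P_i$ is the $j$th Hasse derivative of the expansion of $f$. One application of $d/dx$ does not increase the pole order at $P_\infty$. At a place of multiplicity $z\ge1$ in $\mathcal D$, it increases the pole order by at most $z+1\le2z$. It creates no poles elsewhere. Thus

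$$f^{[j]}\in\mathcal L(kP_\infty+2j\mathcal D).$$

Take $\mathcal V=\mathcal L((N\Lambda+g)P_\infty)$, which has dimension greater than $N\Lambda$. The proof of Lemma 6.2 used only this dimension bound and local expansions, so it applies unchanged.

Every monomial in $\mathcal M$ has weight at most $B^2$. By (13), the number of poles of $Q[f]$ is therefore at most

$$N\Lambda+g+kB+8gB^2\le2N\Lambda+kB .$$

Together with (12), this shows that $Q[f]=0$ for every $f$ whose outer word has cost at most $\tau$.

The argument of Section 6.3 no longer applies, because $k$ exceeds the characteristic. We show instead that the solutions lie in a tree with little branching, and we prune this tree with a precode.

### 7.2 The tree of partial solutions

Let $Q\ne0$. Expand $f=\sum_lc_lZ^l$ and the coefficients of $Q$ at $P_0$. Define

$$\widetilde Q(Z,\mathbf Y)=Z^{B^2}Q(Y_0,Y_1/Z,\dots,Y_B/Z^B)\in\mathbb F_q[[Z]][\mathbf Y],\qquad \mathbf d_l=\Big(\tbinom l0,\dots,\tbinom lB\Big).$$

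Then $Q[f]=0$ is equivalent to $\widetilde Q(Z,\sum_lc_lZ^l\mathbf d_l)=0$. Since $B<p$, the vector $\mathbf d_l$ depends only on $l$ modulo $p$. By the Vandermonde determinant, any $B+1$ of these vectors with distinct residues are linearly independent.

For a prefix $(c_0,\dots,c_{l-1})$, let $Q_l\in\mathbb F_q[\mathbf Y]$ be the lowest non-zero $Z$-coefficient of

$$\widetilde Q\Big(Z,\ \sum_{a<l}c_aZ^a\mathbf d_a+Z^l\mathbf Y\Big).\tag{14}$$

Call the prefix *admissible* if $\deg Q_l\ge1$. Every prefix of a solution is admissible, because a solution satisfies $Q_l(c_l\mathbf d_l)=0$.

**Lemma 7.1.** *An admissible prefix has at most $q^{2Bp}$ admissible extensions by $q$ further symbols.*

*Proof.* Divide (14) by its lowest power of $Z$ to obtain $G(Z,\mathbf Y)$, so that $G(0,\mathbf Y)=Q_l$. Let $G_a$ be the part of $G(Z,c_l\mathbf d_l+\mathbf Y)$ that is homogeneous of degree $a$ in $\mathbf Y$. Then $Q_{l+1}$ is the lowest non-zero $Z$-coefficient of

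$$G(Z,c_l\mathbf d_l+Z\mathbf Y)=\sum_aZ^aG_a(Z,\mathbf Y).$$

Let $v$ be the order of this sum in $Z$, and let $m$ be the least $a$ with $G_a(0,\mathbf Y)\ne0$. Parts of different degrees cannot cancel, so

$$\deg Q_{l+1}\le v\le m\le\deg Q_l\le B.\tag{15}$$

Call step $l$ a *drop* if $\deg Q_{l+1}<\deg Q_l$. Let $H_l$ be the top homogeneous part of $Q_l$. If step $l$ is not a drop, the first three inequalities in (15) are equalities, and hence

$$Q_l(c_l\mathbf d_l+\mathbf Y)=H_l(\mathbf Y)=H_{l+1}(\mathbf Y).$$

Suppose that two different values of $c_l$ both avoid a drop. Then $H_l$ is invariant under translation by a non-zero multiple of $\mathbf d_l$. Comparing terms of degree $\deg H_l-1$ shows that the derivative of $H_l$ in the direction $\mathbf d_l$ vanishes. Call step $l$ *free* when this derivative vanishes. Freeness depends only on $c_0,\dots,c_{l-1}$.

Since $1\le\deg H_l<p$, the directions in which the derivative of $H_l$ vanishes form a proper subspace. While $H_l$ stays fixed, the free steps therefore lie in at most $B$ residue classes modulo $p$.

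An admissible extension has fewer than $B$ drops. Its $q=p^2$ steps thus split into at most $B$ runs on which $H_l$ is constant. A run of length $w$ contains at most $B(w/p+1)$ free steps, so there are at most $B(p+B)$ free steps in all.

The extension is determined by the positions of its drops and by its values at drops and free steps. The number of possibilities is at most

$$(q+1)^B\,q^{B+B(p+B)}\le q^{B(p+B+3)}\le q^{2Bp}.\qquad∎$$

By (15), the order of (14) in $Z$ is at most $N\Lambda+g+B^2+lB$. For fixed $p$ and $l\le N$, admissibility can therefore be tested in polynomial time, using expansions of length linear in $N$.

### 7.3 The precode

Let $\kappa$ be a multiple of $q$ that grows linearly with $N$, and set $k=\kappa+2g<N$. By the Riemann–Roch theorem, the map $f\mapsto(c_0,\dots,c_{\kappa-1})$ takes $\mathcal L(kP_\infty)$ onto $\mathbb F_q^\kappa$. Fix a linear right inverse.

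Split $(c_0,\dots,c_{\kappa-1})$ into blocks of $q$ symbols. The first $q-3Bp$ symbols of each block carry information. The last $3Bp$ symbols are the value of a hash function $\chi$ on all preceding symbols. The encoder forms this string and applies the right inverse to obtain $f$.

Given $Q$, the decoder searches block by block, keeping the admissible prefixes that pass all hash checks so far. Let $U$ be the dimension of the space in which $Q$ is sought. For fixed $p$, it is linear in $N$, and $U>N$. Set $\ell=2U$.

**Lemma 7.2.** *For large $g$, there is a function $\chi$, with polynomial description length and evaluation time, such that for every non-zero $Q$ the search keeps at most $\ell$ prefixes after each block.*

*Proof.* Fix $Q$, and abort the search if it keeps more than $\ell$ prefixes. By Lemma 7.1, it evaluates $\chi$ at most $r=\kappa\ell q^{2Bp}$ times.

To draw $\chi$, embed the strings of length less than $\kappa$ into $\mathbb F_{q^\kappa}$ by appending a $1$ and then zeros. Evaluate a uniformly random polynomial of degree less than $r$, and retain $3Bp$ coordinates. This family is $r$-wise independent, so the search behaves exactly as it would with a fully random function.

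Condition on the search up to the start of a block. There are at most $\ell q^{2Bp}$ candidate extensions. Their hash inputs are longer than all earlier inputs, and each distinct input yields at most one survivor. The number of survivors is therefore a sum of independent indicators with total mean at most $\ell q^{-Bp}$. It exceeds $\ell$ with probability at most $(eq^{-Bp})^\ell\le q^{-\ell}$.

A union bound over all blocks and all $q^U$ choices of $Q$ gives failure probability at most $\kappa q^{-U}<1$. ∎

### 7.4 Completing the proof

Fix $\chi$ as in Lemma 7.2. Use the inner code of Section 2 with

$$J=1,\qquad M=q,\qquad b=\lceil(\rho\ln q+2\ln\ln q)/E_0\rceil,\qquad n=Nb .$$

By Lemma 5.1, for large $p$ we can choose $\mathbf A_0$ with $\gamma\le1$. Let $\kappa$ be the least multiple of $q$ with $\kappa(1-3B/p)\ln q\ge nR$. The rate is then at least $R$.

Let $o(1)$ denote a quantity that vanishes when first $g\to\infty$ and then $p\to\infty$. We have

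$$\frac{N\ln q}n=\frac{E_0}\rho-o(1),\qquad\frac{k\ln q}n=R+o(1),\qquad\frac Nn=o(1),\qquad\frac{\ln\Lambda}{\ln q}=\frac12-o(1).$$

Hence $k<N$ and $\rho\theta\ge\rho\tau\ge n(\frac12E_r(R)-o(1))$.

The decoder computes $Q$, runs the search, and outputs a survivor of least cost. If $h(\mathbf u)\le\tau$, the transmitted string survives. An error therefore implies event (a) or (b) of Lemma 5.2. It follows that some choice of multipliers and offsets satisfies

$$P_e\le6^Ne^{-\rho\tau}+q\,12^Ne^{-\rho\theta}\le\exp\{-n(\tfrac12E_r(R)-\epsilon)\},$$

provided $p$ and then $g$ are large enough.

The code is described by $\mathbf A_0$, $\chi$, the multipliers and offsets, the right inverse, and truncated local expansions of bases of $\mathcal V$ and $\mathcal L(kP_\infty)$. For fixed $p$, these have polynomial size, and encoding takes polynomial time. The decoder solves one linear system of size linear in $N$. It then tests at most $\kappa\ell q^q$ prefixes, a number quadratic in $N$. Its running time is polynomial for every channel output. ∎

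## Appendix A Proofs of the probabilistic lemmas

### A.1 Proof of Lemma 5.1

(a) We follow [2, Sec. 7.3]. By independence of the columns and Jensen's inequality,

$$\mathbb E\gamma\le M^\rho\int\Big(\mathbb E_{\mathbf a}W(\mathbf y|\mathbf a)^{\frac1{1+\rho}}\Big)^{1+\rho}d\mathbf y .$$

By the local central limit theorem, the shell (2) has Gaussian probability $p_b\ge c/\sqrt b$. The density of a column is at most

$$\frac{e^s}{p_b}\prod_{l=1}^b\varphi(a_l)\,e^{s(a_l^2-P)} .$$

After substituting this bound, the integral factorizes and is at most $(e^s/p_b)^{1+\rho}e^{-bE_0}\le Kb\,e^{-bE_0}$.

(b) Put $\xi=\sum_{j'\ne j}\big(W(\mathbf y|\mathbf a_{j'})/W(\mathbf y|\mathbf a_j)\big)^{1/(1+\rho)}$, so that $\mathbb E\,\xi^\rho=\gamma$. A decoding error implies $\xi\ge1$. Moreover, $\eta_j(\mathbf y)^{-\rho}=(1+\xi)^\rho\le1+\xi^\rho$. Both claims follow. ∎

### A.2 Proof of Lemma 5.2

The offsets make $\mathbf u$ uniform on $\mathbb F_q^N$ and independent of the multipliers. Hence the $N$ groups of sections are independent, and the multipliers are independent of $(\mathbf u,\mathbf y)$.

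The law of the digits of $u_i$ is bounded by twice the uniform law on $\{0,\dots,M-1\}^J$. Lemma 5.1(b) therefore gives

$$\mathbb E\,e^{\rho h(\mathbf u)}\le\big(2(1+\gamma)^J\big)^N\le6^N,\qquad\Pr(\hat u_i\ne u_i)\le2J\gamma.\tag{16}$$

Part (a) follows from Markov's inequality. Part (d) follows from the union bound $\binom Nt(2J\gamma)^t$.

Now condition on $(\mathbf u,\mathbf y)$, and fix a word $\mathbf v\ne\mathbf u$ that agrees with $\mathbf u$ in exactly $z$ positions. It is a competitor only if $v_i-u_i=\lambda_ic_i$ for all $i$, where $\mathbf c$ is a non-zero codeword of the unscrambled outer code vanishing at those positions. For each such $\mathbf c$, this has probability at most $(q-1)^{-(N-z)}$. By (8),

$$\Pr(\mathbf v\text{ is a competitor}\mid\mathbf u,\mathbf y)\le\frac{q^{k+1-z}}{(q-1)^{N-z}}\le q\,2^Ne^{-\theta}.\tag{17}$$

At most $2^Nq^t$ words lie within distance $t$ of $\hat{\mathbf u}$, which proves (c).

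Since $\sum_{\mathbf v}e^{-h(\mathbf v)}\le1$, at most $e^{h(\mathbf u)}$ words have cost at most $h(\mathbf u)$. By (16), (17) and the inequality $\min\{1,a\}\le a^\rho$, the probability in (b) is at most

$$\mathbb E\big(q\,2^Ne^{h(\mathbf u)-\theta}\big)^\rho\le q\,12^Ne^{-\rho\theta}.\qquad∎$$
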